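# A short proof of Harada's conjecture II for finite general linear and unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hida and Sugimoto proved that, for $\mathrm{GL}_n(q)$ and $\mathrm{GU}_n(q)$, the product of the irreducible character degrees divides the product of the conjugacy class sizes. We give a short proof that treats both families, all $n$ and all $q$ together. It applies a recurrence for the number of classes twice and then estimates two quadratics. The same computation settles a partition inequality conjectured by Sugimoto.

## 1. Introduction

For a finite group $G$, put
$$h(G)=\frac{\prod_{K\in \mathrm{Cl}(G)}|K|}{\prod_{\chi\in\mathrm{Irr}(G)}\chi(1)}.$$
Harada [Ha, Conjecture II] conjectured that $h(G)$ is an integer. Chigira conjectured that it is divisible by the order of the commutator subgroup $G'$ (see [Hi]). Hida [Hi] proved Harada's conjecture for symmetric and alternating groups. We prove the following.

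**Theorem 1** (Hida–Sugimoto [HS]). *Let $n\ge1$, let $q$ be a prime power, and let $G$ be $\mathrm{GL}_n(q)$ or $\mathrm{GU}_n(q)$. Then $h(G)$ is an integer divisible by $|G'|$. If $(n,q)\neq(2,2)$, it is also divisible by $q^{\binom n2}$.*

**Previous work.** Sugimoto [S] showed for these groups that $h(G)\in\mathbb Z[q^{-1}]$, and that $h(G)\in\mathbb Z$ when $q$ is large in terms of $n$.

The only earlier proof of Theorem 1 that I know is that of [HS]. It groups the classes by characteristic polynomial. This requires an upper bound for
$$N(n)=\sum_{\nu\vdash n}\sum_i(i-1)\nu_i,$$
which is obtained from four families of partitions, three bijections, an injection defined by parity, and several inductions. The proof then uses estimates for the partition function $p(n)$ and for the number of irreducible polynomials, a table for $n\le7$, and computer calculations for three unitary groups.

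**What is new.** We sum over all classes at once. This expresses the exponent of $q$ in $h(G)$ as an explicit linear combination of class numbers, formula (6), whose coefficients are nonnegative. The proof needs no bound on $N(n)$, on $p(n)$ or on the number of irreducible polynomials, and it uses no table or computer calculation. Its only external inputs are the classical formulas stated in Section 2. The whole proof is Section 3.

Section 4 is not needed for Theorem 1. It uses (6) to prove two inequalities for $N(n)$ left open in [S] and [HS, Remark 3.12]. From these it recovers the finer statement [HS, Theorem 2.3] about individual characteristic polynomials.

**Borrowed ideas.** The cancellation of hooks in Step 1, and the observation that the statistic $s$ averages to $n$, come from [HS, §2]. Both are proved here. The count in Step 2 adapts the classical proof of $np(n)=\sum_m\sigma_1(m)p(n-m)$; see, for example, [Er].

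## 2. The classical formulas

Put $\varepsilon=1$ for $\mathrm{GL}_n(q)$ and $\varepsilon=-1$ for $\mathrm{GU}_n(q)$. Let $\Phi$ be the set of orbits of $z\mapsto z^{\varepsilon q}$ on $\overline{\mathbb F}_q^{\times}$, and let $d_f$ be the size of the orbit $f$. The orbits are the root sets of the monic irreducible (respectively U-irreducible) polynomials with nonzero constant term. Counting the solutions of $z^{(\varepsilon q)^j}=z$ gives
$$t_j:=\sum_{f:\ d_f\mid j}d_f=q^j-\varepsilon^j. \tag{1}$$

Let $\Lambda_n$ be the set of families $\lambda=(\lambda^f)_{f\in\Phi}$ of partitions with $\sum_f d_f|\lambda^f|=n$. Put $k_n=|\Lambda_n|$, so that $k_0=1$ and $k_n=0$ for $n<0$.

For a partition $\nu$, let $\nu'$ be its conjugate and $m_i(\nu)$ the number of its parts equal to $i$. Set
$$b(\nu)=\sum_i(i-1)\nu_i=\sum_i\binom{\nu'_i}{2},\qquad s(\nu)=\sum_i\binom{m_i(\nu)+1}{2}.$$
For a family, set $b(\lambda)=\sum_f d_f\,b(\lambda^f)$ and $s(\lambda)=\sum_f d_f\,s(\lambda^f)$.

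We have $|G|=q^{\binom n2}t_1\cdots t_n$. The conjugacy classes and the irreducible characters of $G$ can both be indexed by $\Lambda_n$ so that
$$\frac{|G|}{|K_\lambda|}=q^{\,n+2b(\lambda)-s(\lambda)}\prod_{f,i}\prod_{r=1}^{m_i(\lambda^f)}t_{rd_f},
\qquad
\chi_\lambda(1)=\frac{q^{\,b(\lambda)}\,t_1\cdots t_n}{\prod_f\prod_{x\in\lambda^f}t_{\mathrm{hk}(x)d_f}}. \tag{2}$$
Here $\mathrm{hk}(x)$ is the hook length of the cell $x$.

For $\mathrm{GL}_n(q)$, see Green [G] or [M, IV (2.7), (6.7)]. For $\mathrm{GU}_n(q)$, see Wall [W], Ennola [En] and Kawanaka [K], or the account in [TV]. Some sources label the characters by dual orbits or by conjugate partitions, which does not change the list of degrees.

## 3. Proof of Theorem 1

The indices $i,j,l,r,u,v$ range over the positive integers.

### Step 1. Only the power of $q$ matters

In a partition $\nu$, the last cells of the rows of length $i$ have hook lengths $1,\dots,m_i(\nu)$. Cancelling these factors in (2) gives
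$$\frac{|K_\lambda|}{\chi_\lambda(1)}=q^{\Omega(\lambda)}R_\lambda,\qquad \Omega(\lambda)=\binom n2-3b(\lambda)+s(\lambda)-n,$$
where the integer $R_\lambda$ is the product of the $t_{\mathrm{hk}(x)d_f}$ over all cells that are not last in their row. The family with $\lambda^{\{1\}}=(n)$ has $R_\lambda=t_2\cdots t_n$. Hence
$$h(G)\in q^{V_n}\,t_2\cdots t_n\,\mathbb Z,\qquad\text{where } V_n=\sum_{\lambda\in\Lambda_n}\Omega(\lambda). \tag{3}$$

### Step 2. A formula for $V_n$

Fix $f,i,r$. Exactly $k_{n-ird_f}$ families $\lambda\in\Lambda_n$ satisfy $m_i(\lambda^f)\ge r$, as one sees by deleting $r$ parts equal to $i$ from $\lambda^f$. Sum this count over $f,i,r$ with the weights $d_f\,i$, $d_f\,r$ and $d_f\binom i2$ in turn:
$$\begin{aligned}
nk_n&=\sum_{f,i,r}d_f\,i\,k_{n-ird_f},\\
\sum_{\lambda\in\Lambda_n} s(\lambda)&=\sum_{f,i,r}d_f\,r\,k_{n-ird_f},\\
\sum_{\lambda\in\Lambda_n} b(\lambda)&=\sum_{f,i,r}d_f\binom i2k_{n-ird_f}.
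\end{aligned}$$
The last line uses $\sum_i m_i(\nu)\binom i2=b(\nu')$ and the fact that conjugating every $\lambda^f$ permutes $\Lambda_n$.

Exchanging $i$ and $r$ shows that the first two lines are equal. Therefore $V_n=\binom n2k_n-3\sum_\lambda b(\lambda)$. Collecting terms by $j=rd_f$ and using (1), we obtain
$$nk_n=\sum_{i,j}i\,t_j\,k_{n-ij}, \tag{4}$$
$$2V_n=(n-1)\,nk_n-3\sum_{i,j}i(i-1)\,t_j\,k_{n-ij}=\sum_{i,j}i\,t_j\,(n+2-3i)\,k_{n-ij}. \tag{5}$$

Now write $n+2-3i=(ij+2-3i)+(n-ij)$ in (5), and expand $(n-ij)k_{n-ij}$ by (4), which holds for every integer $n$. This gives
$$2V_n=\sum_{m=1}^n c_m\,k_{n-m},\qquad 
c_m=\sum_{ij=m}i\,t_j\,(m+2-3i)+\sum_{uj+vl=m}uv\,t_jt_l . \tag{6}$$

### Step 3. The coefficients are nonnegative

We have $c_1=0$, so let $m\ge2$. In the last sum of (6), keep only the terms with $l=j$. Since $\sum_{u+v=i}uv=i(i^2-1)/6$,
$$c_m\ \ge\ \sum_{ij=m}i\,t_j\left[\frac{i^2-1}{6}\,t_j+(j-3)i+2\right].$$
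As $t_j\ge1$, every bracket with $j\ge2$ is at least
$$\frac{i^2-1}{6}-i+2=\frac{(i-3)^2+2}{6}>0.$$
We may therefore discard all terms except $(i,j)=(1,m)$ and $(m,1)$. This leaves
$$\frac{c_m}{m-1}\ \ge\ t_m+m\,t_1\left(\frac{m+1}{6}\,t_1-2\right). \tag{7}$$

Now use $t_j=q^j-\varepsilon^j$. For $m=2$, the right side of (7) is
$$t_2+t_1(t_1-4)=2t_1(q-2).$$
For $m\ge3$, it is at least
$$t_m+\frac{2m}{3}\,t_1(t_1-3)\ \ge\ 2^m-1-\frac{4m}{3}\ \ge\ m,$$
because $t(t-3)\ge-2$ for every integer $t$, and $2^m-1\ge 7m/3$ for $m\ge3$.

Thus $c_m\ge0$ always, and $c_m\ge m(m-1)$ unless $(m,q)=(2,2)$.

### Conclusion

By (6), $V_n\ge c_n/2\ge0$. So $h(G)$ is an integer by (3).

If $(n,q)\ne(2,2)$, then $V_n\ge\binom n2$, and (3) shows that $q^{\binom n2}t_2\cdots t_n$ divides $h(G)$. This number is the order of $\mathrm{SL}_n(q)$ or $\mathrm{SU}_n(q)$, which contains $G'$.

If $(n,q)=(2,2)$, then $G$ is $S_3$ or $C_3\times S_3$, and $|G'|=3=t_2$ divides $h(G)$ by (3). ∎

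As a check, (6) gives $V_3=3(q-1)(q^2-2)$ for $\mathrm{GL}_3(q)$ and $V_3=18$ for $\mathrm{GU}_3(2)$. These agree with the values computed in [S] and [HS].

## 4. Supplement: partitions and individual characteristic polynomials

The first inequality below was conjectured at the end of [S], and the second in [HS, Remark 3.12].

**Theorem 2.** *We have $3N(n)<\binom n2p(n)$ for all $n\ge7$, and $3N(n)\le\binom n2\,(p(n)+1)$ for all $n\ge1$.*

*Proof.* Step 2 and the derivation of (7) remain valid when $\Phi$ is replaced by a single orbit of size one. Then $t_j=1$ and $k_n=p(n)$, and $V_n$ becomes
$$\Delta_n=\binom n2p(n)-3N(n).$$
By (7), $c_m>0$ for $m\ge11$. With $\sigma_e(m)=\sum_{i\mid m}i^e$, formula (6) reads
$$c_m=(m+2)\sigma_1(m)-3\sigma_2(m)+\sum_{a=1}^{m-1}\sigma_1(a)\sigma_1(m-a).$$
The first ten values are as follows.

| $m$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
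| $\sigma_1(m)$ | 1 | 3 | 4 | 7 | 6 | 12 | 8 | 15 | 13 | 18 |
| $\sigma_2(m)$ | 1 | 5 | 10 | 21 | 26 | 50 | 50 | 85 | 91 | 130 |
| $c_m/2$ | 0 | −1 | −2 | −2 | 1 | 8 | 19 | 40 | 64 | 105 |

Hence $\Delta_1,\dots,\Delta_6$ are $0,-1,-3,-6,-8,-6$, and each satisfies $\Delta_n\ge-\binom n2$. It remains to show that $\Delta_n>0$ for $n\ge7$.

For $r\ge1$ we have $p(r)\le p(r-1)+p(r-2)$. Indeed, $p(r-1)$ partitions of $r$ have a part $1$. The others inject into the partitions of $r-2$ by replacing one smallest part $a$ with $a-2$ ones.

Let $n\ge7$ and write $P_m=p(n-m)$. Applying $P_m\le P_{m+1}+P_{m+2}$ for $m=2,\dots,6$ in turn gives
$$\begin{aligned}
\Delta_n&\ge-P_2-2P_3-2P_4+P_5+8P_6+19P_7+40P_8\\
&\ge-8P_5+2P_6+19P_7+40P_8\\
&\ge5P_7+34P_8>0. \qquad\blacksquare
\end{aligned}$$

Return to the group $G$, with $n\ge2$. A characteristic polynomial corresponds to a function $\alpha:\Phi\to\mathbb Z_{\ge0}$ with $\sum_f d_f\alpha_f=n$. Let $W(\alpha)$ be the sum of $\Omega(\lambda)$ over the families with $|\lambda^f|=\alpha_f$ for all $f$. Let $A$ be the set of $\alpha$ supported on a single orbit of size $1$, and $B$ the set of $\alpha$ supported on a single orbit of size $n$.

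For $\varepsilon=1$, the next result is [HS, Theorem 2.3], whose case $n=1$ is trivial.

**Corollary 3.**

*(a) If $\alpha\notin A$, then $W(\alpha)\ge0$.*

*(b) We have $\sum_{\alpha\in A\cup B}W(\alpha)\ge\binom n2$, unless $(n,q)=(2,2)$, or $\varepsilon=-1$ and $(n,q)\in\{(2,3),(2,4),(3,2),(4,2)\}$.*

*Proof.* Step 2 for a single orbit gives $\sum_{\nu\vdash m}s(\nu)=mp(m)$. Averaging over each $\lambda^f$ separately therefore yields
$$W(\alpha)=\Big(\prod_f p(\alpha_f)\Big)\left[\binom n2-\sum_f d_f\,\frac{3N(\alpha_f)}{p(\alpha_f)}\right].$$

(a) Every nonzero value $m=\alpha_f$ is at most $n-1$. Theorem 2 and $p(m)\ge m$ give
$$\frac{3N(m)}{p(m)}\le\binom m2\Big(1+\frac1m\Big)\le\frac{m^2}{2}\le\frac{m(n-1)}{2}.$$
Multiply by $d_f$ and sum over $f$.

(b) The sum equals $t_1\Delta_n+|B|\binom n2$, which is at least $(|B|-t_1)\binom n2$ by Theorem 2. So it suffices to show that $|B|>t_1$.

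For $n=2$, we have $|B|=(t_2-t_1)/2=t_1(q+\varepsilon-1)/2$. This exceeds $t_1$ when $q+\varepsilon>3$.

For $n\ge3$, Möbius inversion of (1) gives $|B|=\frac1n\sum_{j\mid n}\mu(n/j)q^j$ for either sign. This is the number of aperiodic necklaces of length $n$ on $q$ letters. The necklaces $x^{n-1}y$ with $x\ne y$ show that $|B|\ge q(q-1)$, which exceeds $t_1$ unless $(q,\varepsilon)=(2,-1)$. In that case, for $n\ge5$, the necklaces $x^{n-2}y^2$ supply two more, so $|B|\ge4>t_1$. ∎

**Remark.** The unitary exceptions $(2,4)$ and $(4,2)$ in (b) are necessary. In both cases $|B|=t_1$ and $\Delta_n=-\binom n2$, so the sum is $0$. They are missing from the corresponding intermediate assertion in [HS, Theorem 5.3]; the proof of [HS, Corollary 3.11] counts $q$ orbits of size one instead of $q+1$. The conclusions of [HS] about $h(\mathrm{GU}_n(q))$ are correct, by Section 3.
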